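\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate,hyperref}

\newcommand{\IR}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\av}[1]{\Vert #1\Vert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ran}{ran}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Filtration equations and the Liouville property]{Large time behavior of filtration equations with arbitrary nonlinearity and the Liouville property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study nonnegative solutions of finite mass to $\partial_t u+L\varphi(u)=0$, where $L$ generates a symmetric Markov semigroup and $\varphi$ is merely strictly increasing and locally Lipschitz. On spaces of at most exponential volume growth, on recurrent spaces and on graphs with bounded Laplacian, we show that the limit of the $L^1$-distance of two solutions does not depend on $\varphi$. It is computed from the initial values by testing against bounded harmonic functions. In particular, solutions of equal mass merge if and only if the Liouville property holds. The results cover manifolds, graphs and fractional Laplacians, and require no homogeneity, convexity or nondegeneracy of $\varphi$.
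\end{abstract}

\maketitle

\section{Introduction}

A Riemannian manifold or a weighted graph has the {\em Liouville property} if all its bounded harmonic functions are constant. For a stochastically complete space this is a statement about the memory of the heat flow. Let $L$ be the nonnegative Laplacian. Each bounded harmonic function $h$ gives a conserved quantity $\int h\,e^{-tL}f\,dm$. The zero-two laws of Derriennic \cite{Der76} show that nothing else is remembered, provided that the flow forgets shifts in time. For recurrent Markov chains the corresponding loss of memory is Orey's theorem \cite{Ore62}.

This paper concerns the same question for the {\em filtration equation}
$$\begin{cases}\partial_t u+L\varphi(u)=0&\text{on }(0,\infty)\times X\\ u(0,\cdot)=f&\text{on }X\end{cases}$$
with an increasing function $\varphi$. Two lines of research lead to it.

{\em 1. Non-linear characterizations:} Stochastic completeness of a manifold is equivalent to uniqueness of bounded solutions to the filtration equation, and the choice of $\varphi$ is irrelevant \cite{GIM20,GIMP23}. Schmidt and Zimmermann \cite{SZ24} proved the elliptic counterpart on graphs and pointed to the parabolic problem and to other operators as next steps. The parabolic problem on graphs, including conservation of mass, was settled in \cite{BHSW26a,BHSW26b}. Thus, on finite time intervals, one linear property governs all these equations.

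{\em 2. Large time behavior:} For $\varphi(s)=s^p$, $p>1$, solutions on $\IR^n$ approach the Barenblatt solution of the same mass \cite{FK80,Vaz07}. There are versions for fractional Laplacians \cite{Vaz14} and for nonlinearities close to a power \cite{BDE02}. For powers on negatively curved manifolds we refer to \cite{Vaz15,GMV17}. Already for the heat equation the geometry matters: convergence to the fundamental solution in $L^1$ holds under nonnegative Ricci curvature \cite{GPZ23} and fails on hyperbolic space \cite{Vaz18}. Much less is known for general $\varphi$, even on $\IR^n$. Under structural assumptions on $\varphi$, rescaled solutions approach each other in the Wasserstein distance \cite{CDT06}, but they may oscillate forever between different profiles \cite{CV07}.

Our aim is to show that the large time behavior, too, is governed by linear potential theory. Let $\varphi$ be any strictly increasing locally Lipschitz function with $\varphi(0)=0$, and let $u,v$ be the solutions with integrable initial values $f,g\geq0$. We prove
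\begin{equation}\label{eq:main}
\lim_{t\to\infty}\av{u(t)-v(t)}_1=\sup\Big\{\int(f-g)h\,dm\ \Big|\ h\text{ harmonic},\ |h|\leq1\Big\}
\end{equation}
if the space has at most exponential volume growth, or is recurrent, or is a graph with bounded Laplacian, see Theorem~\ref{thm:main}. This includes all complete manifolds with Ricci curvature bounded below, all Cayley graphs, and uniformly elliptic operators and fractional Laplacians on $\IR^n$. It follows that the Liouville property is equivalent to the merging of solutions of equal mass for one or for all $\varphi$, see Corollary~\ref{cor:liouville}. We are not aware of such a result for general $\varphi$ even on $\IR^n$ or $\mathbb Z^n$.

The formula rests on three main results. The first is a non-linear version of Orey's theorem, see Theorem~\ref{thm:orey}. The second is a non-linear version of Derriennic's criterion: on any stochastically complete space, \eqref{eq:main} is equivalent to
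\begin{equation}\label{eq:reg}
\av{u(t+\tau)-u(t)}_1\to0,\quad t\to\infty,
\end{equation}
for all solutions and all $\tau>0$, see Theorem~\ref{thm:criterion}. The third is \eqref{eq:reg} itself under exponential volume growth, see Theorem~\ref{thm:regular}.

The last point is the heart of the matter. For powers and for a class of sufficiently convex nonlinearities, \eqref{eq:reg} follows from the classical estimates of B\'enilan, Crandall and Pierre \cite{BC81,CP82}. These are not available for general $\varphi$. Moreover, $\varphi$ may be almost constant on infinitely many intervals, so that control of $\varphi(u)$ says little about $u$. We first show by an entropy estimate that $\varphi(u)$ varies slowly in time. This confines the time increments of $u$ to a region of subexponential volume. There we apply a level crossing inequality whose constant depends neither on $\varphi$ nor on the space.

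We work with Dirichlet forms, so local and non-local operators are treated at once. Several classical devices enter: comparison with constants as in \cite{Kru70}, comparison of potentials as in \cite{Pie82}, testing with time differences as in \cite{AL83}, and Ishikawa's argument for averaged contractions \cite{Ish76}.

Some geometric assumption is needed for \eqref{eq:main}, as an example in the last section shows. We do not determine the optimal growth condition or rates of convergence. Signed solutions and fast diffusion, where mass can be lost, are not considered.

\section{Preliminaries}

In this section we fix the setting and construct the solutions. For standard facts on Dirichlet forms we refer to \cite[Chapter~1]{FOT11}.

\subsection{Dirichlet forms and bounded harmonic functions}

Let $m$ be a $\sigma$-finite measure on a standard Borel space $X$. We write $L^p=L^p(X,m)$ and $\ip fg=\int fg\,dm$. Pointwise statements hold almost everywhere. Let $Q$ be a symmetric Dirichlet form on $L^2$ with semigroup $(P_t)$. We denote by $L$ the generator {\em on $L^1$}, with the sign convention $P_t=e^{-tL}$, and put
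$$R_\lambda=(1+\lambda L)^{-1},\qquad L_\lambda=\lambda^{-1}(1-R_\lambda),\qquad\lambda>0.$$
These operators act on all $L^p$. The adjoint of $L$, also denoted by $L$, has the domain $\cT=R_\lambda L^\infty$, and $LR_\lambda=L_\lambda$.

\medskip
{\bf Assumptions:}
\begin{itemize}
\item[(S)] $Q$ is stochastically complete, i.e., $P_t1=1$ for all $t>0$.
\item[(P)] There are sets $K_n\nearrow X$ with $0<m(K_n)<\infty$ and constants $c_n>0$ such that $R_1f\geq c_n\ip f{1_{K_n}}$ on $K_n$ for all $f\in L^1_+$.
\end{itemize}

Condition (P) expresses connectedness. It holds on connected graphs and connected manifolds, and for operators on $\IR^n$ with a continuous, strictly positive heat kernel.

For a function $f$ on $X$ we define two functions on $X\times X$ by
$$\nabla f(x,y)=f(x)-f(y),\qquad\widehat f(x,y)=\tfrac12(f(x)+f(y)).$$
Then $\nabla(fg)=\widehat f\,\nabla g+\widehat g\,\nabla f$. By (S), the symmetric measure $j_\lambda=(2\lambda)^{-1}m(dx)R_\lambda(x,dy)$ satisfies $\ip{L_\lambda f}f=\int(\nabla f)^2dj_\lambda$ for $f\in L^2$. As $\lambda\to0$, this increases to $Q(f)$, the limit being finite exactly if $f\in D(Q)$. We extend $Q$ to $\cD=D(Q)+\IR1$ by
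$$Q(f,g)=\lim_{\lambda\to0}\int\nabla f\,\nabla g\,dj_\lambda.$$
Lipschitz functions of finitely many elements of $\cD$ belong to $\cD$. For $w\in D(L)$ we have $\ip{Lw}1=0$. If, in addition, $w$ and $Lw$ are bounded, then $w\in D(Q)$ and $Q(w,g)=\ip{Lw}g$ for all $g\in\cD$.

By (P) we have $2j_1\geq c_n\,m\otimes m$ on $K_n\times K_n$. Hence,
\begin{equation}\label{eq:poincare}
Q(w)\geq c_nm(K_n)\int_{K_n}(w-w_{K_n})^2dm,
\end{equation}
where $w_{K_n}$ is the mean of $w$ over $K_n$. Condition (P) also makes $Q$ irreducible, so one of two cases occurs, see \cite[Section~1.6]{FOT11}. Either $Q$ is {\em transient}, i.e.,
$$Gf:=\int_0^\infty P_tf\,dt=\sum_{k\geq1}R_1^kf<\infty\quad\text{for all }f\in L^1_+,$$
or $Q$ is {\em recurrent}, i.e., there are $\chi_k\in D(Q)$ with $0\leq\chi_k\leq1$, $\chi_k\to1$ and $Q(\chi_k)\to0$.

We let $\cH=\{h\in L^\infty\mid P_th=h\text{ for all }t>0\}$. On stochastically complete manifolds and graphs, bounded solutions to the heat equation are unique, so $\cH$ consists of all bounded harmonic functions. Since $\cH$ is the annihilator of $\ran L$, the Hahn--Banach theorem gives
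$$\av f_\cH:=\sup\{\ip fh\mid h\in\cH,\ |h|\leq1\}=\inf\{\av{f-Lw}_1\mid w\in D(L)\}.$$

\begin{lemma}[Kato's inequality]\label{lem:kato}
For $w\in D(L)$, $c\geq0$ and $0\leq\rho\in\cT$ we have
$$\ip{1_{\{w>c\}}Lw}\rho\geq\ip{(w-c)_+}{L\rho}.$$
In particular, if $Lw>0$ on $\{w<0\}$, then $w\geq0$ (`maximum principle').
\end{lemma}
\begin{proof}
Positivity of $R_\lambda$ and $R_\lambda1=1$ give $1_{\{w>c\}}L_\lambda w\geq L_\lambda(w-c)_+$. Pairing with $\rho$ turns the right side into $\ip{R_\lambda(w-c)_+}{L\rho}$, and we let $\lambda\to0$. For the last statement we apply this to $-w$ with $c=0$ and $\rho=1$.
\end{proof}

We use the following case of a theorem of Brezis and Strauss \cite[Theorem~1]{BS73}, which holds on arbitrary measure spaces.

\begin{proposition}\label{prop:BS}
Let $a,\lambda>0$ and let $\beta$ be a maximal monotone graph in $\IR^2$ with $0\in\beta(0)$. For every $f\in L^1$ there is $w\in D(L)$ with $f-aw-\lambda Lw\in\beta(w)$.
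\end{proposition}

Let $\cM=L^1_+\cap L^\infty$. As a substitute for test functions of compact support we introduce
$$\cC=\{\psi\in D(L)\cap\cM\mid L\psi\in L^\infty,\ m(\psi>0)<\infty\}.$$
For $\psi\in\cC$ we have $L\psi=\lim_{\lambda\to0}L_\lambda\psi\leq0$ on $\{\psi=0\}$.

\begin{lemma}\label{lem:density}
The space $L\cC-L\cC$ is dense in $\ran L$.
\end{lemma}
\begin{proof}
Since $\ran L=(1-R_1)L^1$, it suffices to approximate $(1-R_1)k$ for $k\in\cM$. Let $\beta$ equal $0$ on $(-\infty,0)$, $[0,\varepsilon]$ at $0$ and $\varepsilon$ on $(0,\infty)$. Proposition~\ref{prop:BS} yields $\psi\in D(L)$ and $b\in L^1$ with $(1+L)\psi=k-b$ and $b\in\beta(\psi)$. On $\{\psi<0\}$ we have $L\psi=k-\psi>0$, so $\psi\geq0$. Since $0\leq b\leq\varepsilon$ and $b=\varepsilon$ on $\{\psi>0\}$, we get $\psi\in\cC$. Moreover, $R_1b\leq\varepsilon\wedge R_1k$, and so $\av b_1=\av{R_1b}_1\to0$ as $\varepsilon\to0$. Hence, $L\psi=(1-R_1)(k-b)\to(1-R_1)k$.
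\end{proof}

\subsection{The filtration semigroup}

Let $\cI$ be the set of strictly increasing, locally Lipschitz functions $\varphi\colon[0,\infty)\to[0,\infty)$ with $\varphi(0)=0$. We fix $\varphi\in\cI$. When finitely many bounded initial values are considered, $\ell$ denotes a Lipschitz constant of $\varphi$ on an interval $[0,M]$ containing their ranges.

\begin{proposition}[Existence of the semigroup]\label{prop:semigroup}
For $f\in\cM$ and $\lambda>0$ there is a unique $u=J_\lambda f\in\cM$ with $\varphi(u)\in D(L)$ and $u+\lambda L\varphi(u)=f$. The limit
$$S_tf=S_t^\varphi f=\lim_{\lambda\to0}J_\lambda^{\lceil t/\lambda\rceil}f$$
exists in $L^1$, locally uniformly in $t\geq0$. It defines a strongly continuous semigroup of $L^1$-contractions on $\cM$ with $\av{S_tf}_1=\av f_1$ and $\av{S_tf}_\infty\leq\av f_\infty$. Moreover,
\begin{equation}\label{eq:flux}
F_f(t):=\int_0^t\varphi(S_sf)\,ds\in D(L)\quad\text{and}\quad S_tf=f-LF_f(t).
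\end{equation}
\end{proposition}
\begin{proof}
Consider initial values bounded by $M$, and extend $\varphi|_{[0,M]}$ to an increasing $\ell$-Lipschitz bijection of $\IR$. Proposition~\ref{prop:BS} with $a=1/\ell$ and $\beta=\varphi^{-1}-\mathrm{id}/\ell$ gives a solution $u\in L^1$. If $u,v$ are solutions for $f,g\in L^1$, Kato's inequality with $\rho=1$ yields
$$\av{(u-v)_+}_1\leq\av{(f-g)_+}_1,\qquad\av{(u-M)_+}_1\leq\av{(f-M)_+}_1.$$
Thus $L\circ\varphi$ is accretive and $0\leq J_\lambda f\leq M$. Clearly, $J_\lambda$ preserves mass.

We claim that $u_\lambda=J_\lambda f\to f$ as $\lambda\to0$. We have $\ip{f-u_\lambda}\rho=\lambda\ip{\varphi(u_\lambda)}{L\rho}\to0$ for $\rho=R_\varepsilon\varphi(f)$. By approximation, $\ip{f-u_\lambda}{\varphi(f)}\to0$. Therefore,
$$0\leq\ip{f-u_\lambda}{\varphi(f)-\varphi(u_\lambda)}=\ip{f-u_\lambda}{\varphi(f)}-\lambda Q(\varphi(u_\lambda))$$
tends to $0$. Hence, $u_\lambda\to f$ in measure, and in $L^1$ because the masses agree.

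So the domain of $L\circ\varphi$ is dense in $\{f\in L^1\mid 0\leq f\leq M\}$, and the Crandall--Liggett theorem \cite{CL71} provides the semigroup. Summing the equations for the iterates and using that $L$ is closed gives \eqref{eq:flux}.
\end{proof}

We extend $S_t$ to $L^1_+$ by continuity. On manifolds and graphs, \eqref{eq:flux} shows that for $f\in\cM$ the function $S_tf$ is the unique bounded solution of \cite{GIMP23,BHSW26b}. The object of our study is the pseudometric
$$d(f,g)=d_\varphi(f,g)=\lim_{t\to\infty}\av{S_tf-S_tg}_1\leq\av{f-g}_1.$$
By \eqref{eq:flux}, $\ip{S_tf}h$ does not depend on $t$ if $h\in\cH$. This gives the easy half of \eqref{eq:main}:
\begin{equation}\label{eq:lower}
d(f,g)\geq\av{f-g}_\cH\geq|\ip{f-g}1|.
\end{equation}

In the proofs of the next three lemmas we write $u_j=J_\lambda^jf$ and $v_j=J_\lambda^jg$.

\begin{lemma}[Energy inequality]\label{lem:energy}
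Let $f\in\cM$, $u(t)=S_tf$ and $T>0$. Then $\varphi(u)\in L^2(0,T;D(Q))$. Let $\Theta\colon X\times[0,\av f_\infty]\to[0,\infty)$ be bounded, measurable and nondecreasing in the second variable. If $\theta(t)=\Theta(\cdot,u(t))$ belongs to $L^2(0,T;D(Q))$, then
$$\int_0^TQ(\varphi(u),\theta)\,dt\leq\ip f{\theta(0)}.$$
\end{lemma}
\begin{proof}
With $\Phi(s)=\int_0^s\varphi$, convexity gives
$$\lambda Q(\varphi(u_j))=\ip{u_{j-1}-u_j}{\varphi(u_j)}\leq\av{\Phi(u_{j-1})}_1-\av{\Phi(u_j)}_1.$$
The first claim follows by summation, lower semicontinuity of $Q$ and Fatou's lemma.

Now let $\Psi(t)=\int_X\int_0^{u(t,x)}\Theta(x,s)\,ds\,dm(x)$. This function is continuous and nonnegative, and $\Psi(0)\leq\ip f{\theta(0)}$. By monotonicity of $\Theta$ and \eqref{eq:flux},
$$\Psi(t-\varepsilon)-\Psi(t)\geq\ip{u(t-\varepsilon)-u(t)}{\theta(t)}=Q\Big(\int_{t-\varepsilon}^t\varphi(u)\,ds,\theta(t)\Big).$$
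We integrate over $(\varepsilon,T)$, divide by $\varepsilon$ and let $\varepsilon\to0$.
\end{proof}

To a pair $f,g\in\cM$ we associate the functions
\begin{equation}\label{eq:qsigma}
q(t)=|S_tf-S_tg|,\qquad\sigma(t)=|\varphi(S_tf)-\varphi(S_tg)|\leq\ell q(t).
\end{equation}

\begin{lemma}[Localized contraction]\label{lem:defect}
Let $q,\sigma$ be as in \eqref{eq:qsigma}, or let $q(t)=(S_tf-k)_+$ and $\sigma(t)=(\varphi(S_tf)-\varphi(k))_+$ with $k\geq0$. For $0\leq s\leq t$ the linear functional
$$\kappa_{s,t}(\rho)=\ip{q(s)-q(t)}\rho-\int_s^t\ip{\sigma(r)}{L\rho}\,dr$$
is positive on $\cT$. In particular,
$$|\kappa_{s,t}(\rho)|\leq\av\rho_\infty\big(\av{q(s)}_1-\av{q(t)}_1\big).$$
The same holds on $\cD\cap L^\infty$, with $Q(\sigma(r),\rho)$ in place of $\ip{\sigma(r)}{L\rho}$.
\end{lemma}
\begin{proof}
In the second case put $v_j=k$. We multiply the difference of the equations for $u_j$ and $v_j$ by $1_{\{u_j>v_j\}}\rho$, where $\rho\geq0$. Kato's inequality yields
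$$\ip{(u_j-v_j)_+}\rho+\lambda\ip{(\varphi(u_j)-\varphi(v_j))_+}{L\rho}\leq\ip{(u_{j-1}-v_{j-1})_+}\rho.$$
In the first case we add the same inequality with $f$ and $g$ exchanged. Summing over $j$ and letting $\lambda\to0$ proves positivity, and hence $|\kappa_{s,t}(\rho)|\leq\av\rho_\infty\kappa_{s,t}(1)$. For $\rho\in\cD\cap L^\infty$ we use $R_\lambda\rho$ and let $\lambda\to0$. This is allowed because $\sigma\in L^2(s,t;D(Q))$ and $|\ip\sigma{L_\lambda\rho}|^2\leq Q(\sigma)Q(\rho)$.
\end{proof}

\begin{lemma}[Comparison of potentials]\label{lem:potentials}
Let $f,g\in\cM$ and $0\leq\psi\in D(L)$.
\begin{enumerate}[(a)]
\item If $f-g=L\psi$, then $F_f(t)-F_g(t)\leq\psi$ for all $t\geq0$.
\item Let $c>0$. If $\psi\leq\varphi(c)$, $L\psi\leq c$, and $f\geq2c$ on $\{\psi>0\}$, then $\psi\leq F_f(1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a): Let $W_j=\psi-\lambda\sum_{i=1}^j(\varphi(u_i)-\varphi(v_i))$, so that $LW_j=u_j-v_j$. If $W_{j-1}\geq0$, then $u_j>v_j$ on $\{W_j<0\}$, and the maximum principle gives $W_j\geq0$. We conclude by induction and $\lambda\to0$.

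(b): Let $\lambda=1/n$ and $W_j=\lambda\sum_{i=1}^j(\varphi(u_i)-\psi)$ for $j\leq n$. Suppose $W_{j-1}\geq0$. On $\{W_j<0\}$ we have $\varphi(u_j)<\psi$, hence $u_j<c$ and $f\geq2c$. Therefore, $LW_j=f-u_j-j\lambda L\psi>0$ on this set, and so $W_j\geq0$. Finally, $W_n\to F_f(1)-\psi$.
\end{proof}

\section{A non-linear version of Orey's theorem}

On recurrent spaces no further assumption is required. The idea is that a difference of two solutions which does not cancel can only carry a bounded total flux, whereas recurrence forces an unbounded one.

\begin{theorem}[Merging on recurrent spaces]\label{thm:orey}
If $Q$ is recurrent, then for all $\varphi\in\cI$ and $f,g\in L^1_+$ we have
$$d_\varphi(f,g)=\av{f-g}_\cH=|\ip{f-g}1|.$$
\end{theorem}
\begin{proof}
By \eqref{eq:lower} and $d(f,af)\leq(1-a)\av f_1$ for $0\leq a\leq1$, it suffices to show $d(f,g)=0$ when the masses agree. By approximation we may assume that $f,g\in\cM$ vanish outside $K=K_n$. Let $q,\sigma$ be as in \eqref{eq:qsigma} and put
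$$A(t)=\int_0^t\sigma\,ds,\qquad M(t)=\av{A(t)}_\infty.$$

{\em Step 1: $D:=\int_0^\infty\ip q\sigma\,dt<\infty$.} Let $w=F_f-F_g$. By \eqref{eq:flux},
$$\int_0^t\ip q\sigma\,ds=\int_0^t\ip{f-g-Lw}{w'}\,ds=\ip{f-g}{w(t)}-\tfrac12Q(w(t)).$$
Since $f-g$ has mean zero, \eqref{eq:poincare} gives $\ip{f-g}{w(t)}\leq CQ(w(t))^{1/2}$. So the right side is bounded above.

{\em Step 2: $M(t)\av{q(t)}_1\leq2D+\ip{q(0)}{M(t)-A(t)}$.} Since $A'=\sigma$,
$$\int_0^tQ(A(s),\sigma(s))\,ds=\tfrac12Q(A(t))=\int_0^tQ(A(t)-A(s),\sigma(s))\,ds.$$
Lemma~\ref{lem:defect} and $\kappa_{0,t}=\kappa_{0,s}+\kappa_{s,t}$ show that for almost all $s\leq t$
\begin{align*}
Q(A(s),\sigma(s))&\geq\ip{q(0)-q(s)}{\sigma(s)}-\kappa_{0,t}(\sigma(s)),\\
Q(A(t)-A(s),\sigma(s))&\leq\ip{q(s)}{\sigma(s)}.
\end{align*}
Integration yields
$$\ip{q(0)}{A(t)}\leq2D+\kappa_{0,t}(A(t))\leq2D+M(t)\big(\av{q(0)}_1-\av{q(t)}_1\big),$$
which is the claim.

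{\em Step 3: $\ip{q(0)}{M(t)-A(t)}$ is bounded.} We suppress $t$. By Lemma~\ref{lem:defect},
\begin{equation}\label{eq:sub}
Q(A,\rho)\leq\ip{q(0)}\rho\quad\text{for }0\leq\rho\in\cD\cap L^\infty.
\end{equation}
The function $Y=(A-\av{1_KA}_\infty)_+$ vanishes on $K$, so $Q(Y)\leq Q(A,Y)\leq0$. By \eqref{eq:poincare} it is constant, hence zero. Thus $M=\av{1_KA}_\infty$. Taking $\rho\in R_1\cM$ in \eqref{eq:sub} gives $A-R_1A\leq R_1q(0)\leq\av{q(0)}_\infty$. With (P) we find
$$M-A+\av{q(0)}_\infty\geq R_1(M-A)\geq c_n\int_K(M-A)\,dm\quad\text{on }K.$$
The essential infimum of $M-A$ over $K$ is zero. Hence, $\int_K(M-A)\,dm\leq\av{q(0)}_\infty/c_n$, which proves the claim.

{\em Step 4.} Suppose $d(f,g)>0$. By Steps 2 and 3, $M(t)$ is bounded. So \eqref{eq:sub} gives $Q(A(t))\leq C^2$ for some $C$. From $\kappa_{0,t}(1-\chi_k)\geq0$ we obtain
$$d(f,g)\leq\av{q(t)}_1\leq\av{q(t)}_2\av{\chi_k}_2+\ip{q(0)}{1-\chi_k}+CQ(\chi_k)^{1/2}.$$
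As $\varphi$ is strictly increasing and the solutions are bounded, for each $\varepsilon>0$ there is $C_\varepsilon$ with $q^2\leq\varepsilon q+C_\varepsilon q\sigma$. Step 1 therefore implies $\liminf_{t\to\infty}\av{q(t)}_2=0$. Taking this lower limit and then letting $k\to\infty$ gives $d(f,g)=0$, a contradiction.
\end{proof}

\section{A non-linear version of Derriennic's criterion}

In this section we show that a memory of time shifts is the only obstruction to \eqref{eq:main}.

\begin{definition}[Asymptotic regularity]
The semigroup $(S_t)$ is {\em asymptotically regular} if $d(f,S_\tau f)=0$ for all $f\in\cM$ and $\tau>0$.
\end{definition}

Comparison of potentials only gives information on $\varphi(u)-\varphi(v)$. The next lemma shows that this is enough, because $d$ can be read off from the flux at infinity.

\begin{lemma}[Flux at infinity]\label{lem:infinity}
Let $Q$ be transient and $f,g\in\cM$. There are $0\leq\mu_n\in L^\infty$ with the following property. If $f',g'\in\{0\}\cup\{S_sf,S_sg\mid s\geq0\}$ and $\sigma$ is associated with $f',g'$ by \eqref{eq:qsigma}, then
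$$N_n(\sigma):=\int_0^\infty\ip{|\sigma(t)|}{\mu_n}\,dt$$
satisfies $N_n(\sigma)\leq\av{f'-g'}_1$ and $N_n(\sigma)\to d(f',g')$.
\end{lemma}
\begin{proof}
Choose a strictly positive $\mu\in L^1$ with $\ip{G(f+g)}\mu<\infty$. Put
$$e_n=1\wedge nG\mu,\qquad h_n=R_1e_n,\qquad\mu_n=Lh_n=e_n-h_n.$$
Since $R_1G\mu\leq G\mu$ and $G\mu>0$, we have $h_n\leq e_n$ and $h_n\nearrow1$. So $0\leq\mu_n\leq1$ and $\mu_n\to0$.

We first show that $u(t)=S_tf$ satisfies $\ip{u(t)}{h_n}\to0$ as $t\to\infty$. Applying $(\alpha+L)^{-1}$ to \eqref{eq:flux} and letting $\alpha\to0$ gives $F_f(t)=Gf-Gu(t)$. Hence, $Gu(t)$ decreases to a function $e$ with $0\leq e\leq Gf$, and $\int_0^\infty\ip{\varphi(u)}\mu\,dt<\infty$. By the latter, there are $t_k\to\infty$ with $u(t_k)\to0$ pointwise and boundedly. Passing to the limit in $Gu(t_k)=R_1u(t_k)+R_1Gu(t_k)$ yields $e=R_1e$. Thus $e\leq R_1^iGf\to0$ as $i\to\infty$. We conclude that
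$$\ip{u(t)}{h_n}\leq n\ip{Gu(t)}\mu\to0.$$
The same holds for $S_tg$, and so for the function $q$ associated with $f',g'$.

Lemma~\ref{lem:defect} gives $0\leq\kappa_{T,t}(h_n)\leq\av{q(T)}_1-\av{q(t)}_1$. Letting $t\to\infty$, we find
$$d(f',g')-\ip{q(T)}{1-h_n}\leq\int_T^\infty\ip\sigma{\mu_n}\,dt\leq\av{q(T)}_1.$$
For $T=0$ this is the asserted bound. The integral over $(0,T)$ tends to $0$ as $n\to\infty$. So the limit follows by letting first $n$ and then $T$ tend to infinity.
\end{proof}

\begin{lemma}[Local perturbations]\label{lem:local}
Let $Q$ be transient and $(S_t)$ asymptotically regular. If $f,g\in\cM$ satisfy $f-g=L\psi$ with $0\leq\psi\leq F_f(1)$, then $d(f,g)=0$.
\end{lemma}
\begin{proof}
Let $u(t)=S_tf$, $v(t)=S_tg$ and $W=\psi-F_f+F_g$. We have $g-S_1f=L(F_f(1)-\psi)$. Applying Lemma~\ref{lem:potentials}~(a) to the pairs $f,g$ and $g,S_1f$, we obtain
$$0\leq W(t)\leq\int_t^{t+1}\varphi(u)\,ds.$$
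In particular, $N_n(W)\leq N_n(\varphi(u))\leq\av f_1$. For $T>0$ the function $\xi=\varphi(u)-\varphi(v)=-W'$ satisfies
$$\xi(t)=\frac1T\int_0^T\big(\xi(t)-\xi(t+s)\big)\,ds+\frac{W(t)-W(t+T)}T.$$
We apply the seminorm $N_n$ and let $n\to\infty$. Lemma~\ref{lem:infinity} and dominated convergence yield
$$d(f,g)\leq\frac1T\int_0^T\big(d(f,S_sf)+d(g,S_sg)\big)\,ds+\frac{2\av f_1}T.$$
The integral vanishes and $T$ is arbitrary.
\end{proof}

\begin{theorem}[Criterion for the distance formula]\label{thm:criterion}
For $\varphi\in\cI$ the following assertions are equivalent.
\begin{enumerate}[(i)]
\item $(S^\varphi_t)$ is asymptotically regular.
\item $d_\varphi(f,g)=\av{f-g}_\cH$ for all $f,g\in L^1_+$.
\end{enumerate}
\end{theorem}
\begin{proof}
(ii) $\Rightarrow$ (i): By \eqref{eq:flux} we have $f-S_\tau f\in\ran L$.

(i) $\Rightarrow$ (ii): By Theorem~\ref{thm:orey} we may assume that $Q$ is transient. By \eqref{eq:lower} and continuity it suffices to prove $d(f,g)\leq\av{f-g}_\cH$ for $f,g\in\cM$. Take $\psi_1,\psi_2\in\cC$ and $c>0$, and put
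$$r=f-g-L(\psi_1-\psi_2),\qquad U=\{\psi_1+\psi_2>0\}.$$
The functions $f'=f+r_-+2c1_U$ and $g'=g+r_++2c1_U$ lie in $\cM$, and $f'-g'=L(\psi_1-\psi_2)$. Choose $n$ with $\psi_i/n\leq\varphi(c)$ and $L\psi_i/n\leq c$ for $i=1,2$. The convex combinations $f_k=f'+\frac kn(g'-f')$, $0\leq k\leq n$, are at least $2c$ on $U$. For $k<n$ we set
$$g_k=f_k-\tfrac1nL\psi_1=f_{k+1}-\tfrac1nL\psi_2.$$
Since $L\psi_1\leq0$ outside $U$, we have $g_k\in\cM$. Lemma~\ref{lem:potentials}~(b) and Lemma~\ref{lem:local} give $d(f_k,g_k)=d(f_{k+1},g_k)=0$. Hence, $d(f',g')=0$ and
$$d(f,g)\leq\av{f-f'}_1+\av{g-g'}_1=\av r_1+4c\,m(U).$$
We let $c\to0$ and take the infimum over $\psi_1,\psi_2$, using Lemma~\ref{lem:density}.
\end{proof}

\section{Asymptotic regularity}

We now verify asymptotic regularity under two conditions, neither of which involves $\varphi$.

\subsection{Bounded generators}

The first condition reads as follows.
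\begin{itemize}
\item[(B)] $L$ is bounded and $1-L/c$ is a contraction on $L^1$ for some $c>0$.
\end{itemize}
For a weighted graph $b$ over $(X,m)$ it holds as soon as $\sum_yb(x,y)\leq c\,m(x)$ for all $x$. The next proof is a continuous time form of the argument in \cite{Ish76}.

\begin{proposition}\label{prop:bounded}
Under {\rm(B)}, the semigroup $(S_t^\varphi)$ is asymptotically regular for every $\varphi\in\cI$.
\end{proposition}
\begin{proof}
Let $u(t)=S_tf$, $z(t)=u(t+\tau)-u(t)$ and $\xi(t)=\varphi(u(t+\tau))-\varphi(u(t))$. Then
$$z'=-L\xi=c\ell(y-z),\quad\text{where }y=(z-\xi/\ell)+(1-L/c)\xi/\ell.$$
Since $\xi/\ell$ lies between $0$ and $z$, we have $\av y_1\leq\av z_1$. Fix $t,T>0$. For $t\leq s\leq t+T$ put
$$a(s)=\av{z(t)}_1-\ip{z(s)}{\operatorname{sgn}z(t+T)}.$$
As $\av z_1$ is nonincreasing, $a\geq0$ and $a'\geq-c\ell a$. Hence, $a(s)\leq e^{c\ell T}a(t+T)$. We integrate over $s$ and use $\av{\int_t^{t+T}z\,ds}_1\leq2\tau\av f_1$ to get
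$$T\av{z(t)}_1\leq2\tau\av f_1+Te^{c\ell T}\big(\av{z(t)}_1-\av{z(t+T)}_1\big).$$
Letting $t\to\infty$ gives $T\,d(f,S_\tau f)\leq2\tau\av f_1$ for all $T$.
\end{proof}

\subsection{Exponential volume growth}

The second condition says that the linear diffusion occupies at most exponential volume.
\begin{itemize}
\item[(V)] For all $f\in\cM$ and $\delta>0$ there is $C>0$ such that for all large $\lambda$ there is a set $B$ with $m(B)\leq e^{C\lambda}$ and $\ip{R_\lambda f}{1_{X\setminus B}}\leq\delta$.
\end{itemize}
We derive it from the volume growth of balls in Proposition~\ref{prop:geometric}.

Until the end of the proof of Theorem~\ref{thm:regular} we fix $0\neq f\in\cM$ and $\tau>0$, and write
$$u(t)=S_tf,\qquad q(t)=|u(t+\tau)-u(t)|,\qquad\sigma(t)=|\varphi(u(t+\tau))-\varphi(u(t))|.$$
These are the functions \eqref{eq:qsigma} for the pair $f,S_\tau f$. Our first estimate does not use (V).

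\begin{proposition}[Level crossing inequality]\label{prop:crossing}
For $0\leq k<k'$ let $Z(t)$ be the set on which the closed interval between $u(t)$ and $u(t+\tau)$ contains $[k,k']$. Then
$$(k'-k)\int_0^\infty m(Z(t))\,dt\leq4\tau\av f_1.$$
\end{proposition}
\begin{proof}
Put $\omega=\varphi(k')-\varphi(k)>0$ and
$$y=(u-k)_+-(u-k')_+,\qquad\theta=(\varphi(u)-\varphi(k))_+-(\varphi(u)-\varphi(k'))_+.$$
Then $0\leq\theta\leq\omega$ and $Q(\theta)\leq Q(\varphi(u),\theta)$. By Lemma~\ref{lem:energy}, the function $e(t)=Q(\theta(t))^{1/2}$ satisfies $\int_0^\infty e^2dt\leq\omega\av f_1$. The function $a(t)=\av{(u(t)-k)_+}_1+\av{(u(t)-k')_+}_1$ is nonincreasing and at most $2\av f_1$.

We apply Lemma~\ref{lem:defect} at the levels $k$ and $k'$ with $\rho=\theta(t)-\theta(t+\tau)$ and subtract. For almost all $t$ this gives
$$\ip{y(t)-y(t+\tau)}\rho\leq\big(e(t)+e(t+\tau)\big)\int_t^{t+\tau}e\,ds+\omega\big(a(t)-a(t+\tau)\big).$$
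The integrand on the left is nonnegative and equals $(k'-k)\omega$ on $Z(t)$. The integral over $t>0$ of each term on the right is at most $2\tau\omega\av f_1$. It remains to divide by $\omega$.
\end{proof}

Up to time $T$ the solution may pass through a number of dyadic levels proportional to $T$. Summing the inequality over these levels only gives the trivial bound $\int_0^T\av q_1dt=O(T)$. To improve on it, we show that $q$ is concentrated on $o(T)$ levels.

\begin{lemma}[Confinement]\label{lem:confinement}
Assume {\rm(V)}. For each $\delta>0$ there is $C_\delta>0$ such that, for all large $\lambda$ and all $T>0$,
$$\int_0^T\av\sigma_1dt\leq\delta\lambda\quad\text{implies}\quad\av{q(t)\wedge e^{-C_\delta\lambda}}_1\leq3\delta\quad\text{for }0\leq t\leq T.$$
\end{lemma}
\begin{proof}
Take $C$ and $B$ from (V) for the function $q(0)$, and let $\rho=R_\lambda1_{X\setminus B}$. Then $0\leq\rho\leq1$, $L\rho\geq-1/\lambda$ and $\av{1-\rho}_1=m(B)$. Lemma~\ref{lem:defect} yields $\ip{q(t)}\rho\leq\ip{q(0)}\rho+\delta\leq2\delta$. Hence, $\av{q(t)\wedge\eta}_1\leq2\delta+\eta e^{C\lambda}$ for $\eta>0$, and we can take $C_\delta=C+1$.
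\end{proof}

The next proof compares $\varphi(u(t))$ with its integral over a long time interval. An entropy estimate shows that their ratio is almost constant in space. The equation then turns this into slow variation in time.

\begin{proposition}[Slow variation of the flux]\label{prop:slow}
Assume {\rm(V)}. Then $\int_0^T\av\sigma_1dt=o(T)$ as $T\to\infty$.
\end{proposition}
\begin{proof}
Fix $0<\delta<1$. The terms $O(T)$ and $o(T)$ below may depend on $\delta$. Since $\av\sigma_1\leq2\ell\av f_1$, Lemma~\ref{lem:confinement} provides $C>0$ such that, for large $T$ and $\eta=e^{-CT}$,
\begin{equation}\label{eq:floor}
\av{q(t)\wedge\eta}_1\leq3\delta,\quad0\leq t\leq T.
\end{equation}
We put
$$F=F_f(T),\qquad H=F+\eta,\qquad r(t)=\frac1T+\frac{\varphi(u(t))}H.$$
Then $\int_0^Tr\,dt\leq2$ and $\av{LF}_1=\av{f-u(T)}_1\leq2\av f_1$. For fixed $T$, both $H$ and $r$ are bounded and bounded away from zero. So all functions to which $Q$ is applied below lie in $\cD$ for almost all $t$, with energies that are integrable in $t$. For $w\in\cD\cap L^\infty$ we let
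$$Q_H(w)=\lim_{\lambda\to0}\int\widehat H\,(\nabla w)^2dj_\lambda=Q(Hw,w)-\tfrac12Q(H,w^2).$$

{\em Step 1: $\int_0^TQ_H(\sqrt r)\,dt=o(T)$.} For $a,b>0$ we have
$$\Lambda(a,b):=a\log(a/b)-a+b\geq(\sqrt a-\sqrt b)^2.$$
Consequently, at each point $(x,y)$,
\begin{align*}
\nabla(Hr)\nabla\log r-\nabla H\,\nabla r&=H(x)\Lambda(r(x),r(y))+H(y)\Lambda(r(y),r(x))\\
&\geq2\widehat H\,(\nabla\sqrt r)^2.
\end{align*}
Let $\theta=\log(Tr)=\log(1+T\varphi(u)/H)$. Since $Hr=\varphi(u)+H/T$, we obtain
$$2Q_H(\sqrt r)\leq Q(\varphi(u),\theta)+\ip{LF}{\theta/T-r}.$$
Here $0\leq\theta/T\leq r$. Therefore, Lemma~\ref{lem:energy} gives
$$2\int_0^TQ_H(\sqrt r)\,dt\leq\ip f{\theta(0)}+4\av f_1.$$
Because $H\geq e^{-CT}$, the functions $\theta(0)/T$ are bounded uniformly in large $T$. Continuity of $u$ at $t=0$ implies $H\geq F_f(1)>0$ on $\{f>0\}$, so $\theta(0)/T\to0$ on this set. The claim follows by dominated convergence.

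{\em Step 2: $\int_0^TQ(\sqrt{Hr})\,dt=O(T)$.} From $4(\sqrt a-\sqrt b)^2\leq(a-b)\log(a/b)$ we get
$$4Q(\sqrt H)\leq\ip{LF}{\log(H/\eta)}\leq\av f_1\log\big(1+T\varphi(\av f_\infty)/\eta\big)=O(T).$$
The product rule gives
$$(\nabla\sqrt{Hr})^2\leq2\widehat H\,(\nabla\sqrt r)^2+2\widehat r\,(\nabla\sqrt H)^2.$$
By Fatou's lemma and $\int_0^T\widehat r\,dt\leq2$, it follows that
$$\int_0^TQ(\sqrt{Hr})\,dt\leq2\int_0^TQ_H(\sqrt r)\,dt+4Q(\sqrt H)=O(T).$$

{\em Step 3: Testing with a time difference.} For $0\leq t\leq T-\tau$ put
$$r_0=r(t),\quad r_1=r(t+\tau),\quad r_2=\frac1\tau\int_t^{t+\tau}r\,ds,\quad\gamma=\frac{r_1-r_0}{r_0+r_1+r_2},$$
and $\Sigma=H(r_0+r_1+r_2)$. We have $(u(t+\tau)-u(t))\gamma=q\sigma/\Sigma$ and $\int_t^{t+\tau}\varphi(u)\,ds=\tau(Hr_2-H/T)$. So \eqref{eq:flux} yields
\begin{equation}\label{eq:test}
\int_X\frac{q\sigma}\Sigma\,dm=-\tau Q(Hr_2,\gamma)+\frac\tau T\ip{LF}\gamma.
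\end{equation}
Consider the vector $p=(\sqrt{r_0},\sqrt{r_1},\sqrt{r_2})$ and let $p^*(x,y)=\max\{|p(x)|,|p(y)|\}$. The function $\gamma$ is the difference of the squares of two coordinates of $p/|p|$. Hence,
$$|\nabla\gamma|\leq2\big|\nabla(p/|p|)\big|\leq4|\nabla p|/p^*.$$
On the other hand, $|\nabla(Hr_2)|\leq2p^*\widehat H^{1/2}|\nabla\sqrt{Hr_2}|$. Multiplying these bounds and applying the Cauchy--Schwarz inequality gives
$$|Q(Hr_2,\gamma)|\leq8\,Q(\sqrt{Hr_2})^{1/2}\Big(\sum_{i=0}^2Q_H(\sqrt{r_i})\Big)^{1/2}.$$
By the triangle inequality in $L^2(t,t+\tau)$ we have $(\nabla\sqrt{r_2})^2\leq\frac1\tau\int_t^{t+\tau}(\nabla\sqrt r)^2ds$, and likewise for $Hr_2$. Using dominated convergence, we see that $Q_H(\sqrt{r_2})$ and $Q(\sqrt{Hr_2})$ are bounded by the means over $(t,t+\tau)$ of $Q_H(\sqrt r)$ and $Q(\sqrt{Hr})$, respectively. We now integrate \eqref{eq:test}. With $|\gamma|\leq1$ and Steps 1 and 2 we find
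\begin{align*}
\int_0^{T-\tau}\!\!\int_X\frac{q\sigma}\Sigma\,dm\,dt&\leq8\tau\Big(\int_0^TQ(\sqrt{Hr})\,dt\Big)^{1/2}\Big(3\int_0^TQ_H(\sqrt r)\,dt\Big)^{1/2}+2\tau\av f_1\\
&=o(T).
\end{align*}

{\em Step 4.} We can write $\Sigma=\Sigma_0+3\eta/T$ with $\Sigma_0\geq0$ and $\av{\Sigma_0}_1\leq6\ell\av f_1$. Where $q\geq\delta\Sigma$, we have $\sigma\leq q\sigma/(\delta\Sigma)$. Where $q<\delta\Sigma$, we have $\sigma\leq\ell q\leq\ell(\delta\Sigma_0+q\wedge\eta)$, provided $T\geq3$. Step 3 and \eqref{eq:floor} therefore imply
$$\limsup_{T\to\infty}\frac1T\int_0^{T-\tau}\av\sigma_1dt\leq\delta\ell\,(6\ell\av f_1+3).$$
Since $\delta$ was arbitrary, the proof is complete.
\end{proof}

\begin{theorem}[Asymptotic regularity under exponential growth]\label{thm:regular}
Under {\rm(V)}, the semigroup $(S_t^\varphi)$ is asymptotically regular for every $\varphi\in\cI$.
\end{theorem}
\begin{proof}
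Fix $\delta,\alpha>0$. By Proposition~\ref{prop:slow}, for large $T$ we can apply Lemma~\ref{lem:confinement} with $\lambda=\alpha T$. Thus $\eta=e^{-C_\delta\alpha T}$ satisfies $\av{q(t)\wedge\eta}_1\leq3\delta$ for $t\leq T$. Note that $C_\delta$ does not depend on $\alpha$.

Consider the levels $k_i=\eta(1+\delta)^i$ and let $N$ be the first index with $k_N\geq\av f_\infty$. Then $N/T\to C_\delta\alpha/\log(1+\delta)$ as $T\to\infty$. Let $Z_i(t)$ be the set from Proposition~\ref{prop:crossing} for $[k_i,k_{i+1}]$.

The interval between $u(t,x)$ and $u(t+\tau,x)$ consists of a part below $\eta$, some full intervals $[k_i,k_{i+1}]$, and parts of at most two further ones. Each of the latter has length at most $\delta\max\{u(t,x),u(t+\tau,x)\}$. Hence,
$$q(t)\leq q(t)\wedge\eta+\sum_{i<N}(k_{i+1}-k_i)1_{Z_i(t)}+2\delta\big(u(t)+u(t+\tau)\big).$$
Integrating and using Proposition~\ref{prop:crossing}, we arrive at
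$$d(f,S_\tau f)\leq\frac1T\int_0^T\av q_1dt\leq3\delta+4\tau\av f_1\frac NT+4\delta\av f_1.$$
We let $T\to\infty$, then $\alpha\to0$, and finally $\delta\to0$.
\end{proof}

It remains to give a geometric criterion for (V). Suppose that $Q(w)=\int\Gamma(w)\,dm$, where either $\Gamma(w)=|\operatorname{grad}w|^2$ for a measurable Riemannian metric, or
$$\Gamma(w)(x)=\frac12\int(w(x)-w(y))^2J(x,dy)$$
with $J(x,dy)m(dx)$ symmetric. The second case includes weighted graphs. The proof is a resolvent form of Nash's entropy and moment estimate \cite{Nas58}, and does not presuppose (S).

\begin{proposition}\label{prop:geometric}
Let $\varrho\colon X\to[0,\infty)$ be measurable and let $c>0$. Suppose that for all large $R$ the function $\chi_R=(1-\varrho/R)_+$ belongs to $D(Q)$, and that
$$\Gamma(\chi_R)\leq R^{-2},\qquad m(\varrho<R)\leq e^{cR}.$$
Then {\rm(S)} and {\rm(V)} hold.
\end{proposition}
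\begin{proof}
Let $f\in\cM$ have mass one. Put $w=R_\lambda f$, $\eta=e^{-cR}$ and $\theta=\log(1+w/\eta)$. For large $R$, uniformly in $\lambda$,
$$\lambda Q(w,\theta)=\ip{f-w}\theta\leq\log(1+\av f_\infty/\eta)\leq2cR.$$
The Cauchy--Schwarz inequality gives
$$Q(w,\chi_R)^2\leq Q(w,\theta)\int(w+\eta)\Gamma(\chi_R)\,dm.$$
In the non-local case this uses that the logarithmic mean is at most the arithmetic mean. By locality or by the symmetry of $J$, we have $Q(\chi_R)\leq2m(\varrho<R)R^{-2}$. So the last integral is at most $3R^{-2}$, and
$$\ip{f-w}{\chi_R}=\lambda Q(w,\chi_R)\leq(6c\lambda/R)^{1/2}.$$
Letting $R\to\infty$ shows $\av w_1=1$, which is (S). With $R=K\lambda$ and $B=\{\varrho<R\}$ we get $m(B)\leq e^{cK\lambda}$ and
$$\ip w{1_{X\setminus B}}\leq\ip f{1-\chi_R}+(6c/K)^{1/2}.$$
Choosing $K$ large proves (V).
\end{proof}

\begin{remark}
Conditions (S), (P) and (V) thus hold in the following cases.
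\begin{enumerate}[(a)]
\item Complete connected Riemannian manifolds with at most exponential volume growth, in particular those with Ricci curvature bounded below. Here $\varrho$ is the distance to a point.
\item Connected weighted graphs with an intrinsic metric whose balls are finite and grow at most exponentially in measure.
\item Symmetric uniformly elliptic operators in divergence form on $\IR^n$ with measurable coefficients. Here $\varrho(x)=\varepsilon|x|$ with small $\varepsilon$.
\item The operators $(-\Delta)^s$, $0<s<1$, on $\IR^n$. Here $\varrho(x)=\varepsilon\log(1+|x|)$ works, since $|\varrho(x)-\varrho(y)|\leq\varepsilon\log(1+|x-y|)$.
\end{enumerate}
\end{remark}

\section{Large time behavior and the Liouville property}

We now combine the previous sections. Recall that (S) and (P) are in force, and that $\cI$ consists of all strictly increasing locally Lipschitz functions on $[0,\infty)$ that vanish at $0$.

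\begin{theorem}[Asymptotic distance of solutions]\label{thm:main}
Assume that $Q$ is recurrent, or that {\rm(B)} or {\rm(V)} holds. Then for every $\varphi\in\cI$ and all $f,g\in L^1_+$ we have
\begin{align*}
\lim_{t\to\infty}\av{S_t^\varphi f-S_t^\varphi g}_1&=\lim_{t\to\infty}\av{P_tf-P_tg}_1\\
&=\sup\{\ip{f-g}h\mid h\in\cH,\ |h|\leq1\}.
\end{align*}
\end{theorem}
\begin{proof}
The identity $d_\varphi(f,g)=\av{f-g}_\cH$ is Theorem~\ref{thm:orey} in the recurrent case. In the other cases it follows from Theorem~\ref{thm:criterion}, together with Proposition~\ref{prop:bounded} or Theorem~\ref{thm:regular}. The heat semigroup is the case $\varphi=\mathrm{id}$.
\end{proof}

\begin{corollary}[Characterization of the Liouville property]\label{cor:liouville}
In the situation of Theorem~\ref{thm:main} the following assertions are equivalent.
\begin{enumerate}[(i)]
\item Every $h\in\cH$ is constant.
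\item For one (any) $\varphi\in\cI$, all $f,g\in L^1_+$ of equal mass satisfy
$$\av{S_t^\varphi f-S_t^\varphi g}_1\to0,\quad t\to\infty.$$
\item For one (any) $\varphi\in\cI$ and one (any) $f_0\in L^1_+$ of mass one, every $f\in L^1_+$ satisfies
$$\av{S_t^\varphi f-S_t^\varphi(\av f_1f_0)}_1\to0,\quad t\to\infty.$$
\end{enumerate}
\end{corollary}
\begin{proof}
For fixed $\varphi$ and $f_0$, (ii) and (iii) are equivalent by the triangle inequality. By Theorem~\ref{thm:main}, (ii) says that $\cH$ annihilates all integrable functions of mean zero. This is (i).
\end{proof}

\begin{remark}
\begin{enumerate}[(a)]
\item On $\IR^n$, with the Laplacian or a fractional Laplacian, and on complete manifolds of nonnegative Ricci curvature, the mass therefore determines the large time behavior in $L^1$ for every $\varphi\in\cI$. Even if no limiting profile exists, all solutions of a given mass follow the same course.

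\item On a graph, $f_0$ can be a point mass, so (iii) is convergence to the fundamental solution. On a Cayley graph it holds exactly if the simple random walk has zero asymptotic entropy, since this is equivalent to the Liouville property \cite{KV83}. It thus holds on $\mathbb Z^n$ and on the lamplighter groups over $\mathbb Z$ and $\mathbb Z^2$. It fails, for every $\varphi\in\cI$, on the lamplighter group over $\mathbb Z^3$ and on all non-amenable groups.

\item Conditions (S) and (P) alone do not suffice for Theorem~\ref{thm:main}. This reflects the known fact that one-dimensional diffusions can remember time shifts \cite{Ros79}. Let $X=\IR$, $dm=e^{x^2/2}dx$ and $Q(w)=\int|w'|^2dm$. The associated process solves $dY=Y\,dt+\sqrt2\,dB$ and does not explode. Given $Y_0$, the variable $e^{-t}Y_t$ is Gaussian with mean $Y_0$ and variance $1-e^{-2t}$. Hence, $d_{\mathrm{id}}(f,g)$ is the total variation of the convolution of $(f-g)m$ with the standard Gaussian, and is positive whenever $f\neq g$. For $f=1_{[0,1]}$ and $g=P_1f$ we get $d_{\mathrm{id}}(f,g)>0=\av{f-g}_\cH$.
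\end{enumerate}
\end{remark}

\end{document}
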